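\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
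\newcommand{\SL}{\operatorname{SL}}

\title{The Mori Dream locus of an arbitrary negative curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational triangle defines a toric surface, and we ask how the Mori Dream property of its blowup at a general point depends on the triangle. In characteristic zero we describe this dependence for every negative curve, whatever its multiplicity or genus. Among the triangles that share the curve, those giving Mori Dream Spaces form a closed set. Where the curve is strictly negative, this set is locally a finite union of pieces, each cut out by bounds on the three slopes and by linear equations in the vertices and the area. Consequently, any one non-Mori Dream example with a strictly negative curve spreads to a positive proportion of all weighted projective planes.
\end{abstract}

\maketitle

\section{Introduction}

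The ground field $k$ is algebraically closed and has characteristic zero.

A rational triangle $\Delta\subset\RR^2$ defines a toric surface $X_\Delta$ of Picard number one, and every weighted projective plane $\PP(a,b,c)$ arises in this way. Let $t_0=(1,1)$ be the identity of the torus $T\subset X_\Delta$ and put
\[ X=\Bl_{t_0}X_\Delta .\]
We say that $\Delta$ \emph{gives a MDS} if $X$ is a Mori Dream Space in the sense of Hu and Keel \cite{HuKeel}, that is, if its Cox ring is finitely generated. This article describes the structure of the set of such triangles.

For $\PP(a,b,c)$ the question is whether the symbolic Rees algebra of the monomial curve $(t^a,t^b,t^c)$ is Noetherian. In that form it goes back to Cowsik \cite{Cowsik}, Huneke \cite{Huneke} and Cutkosky \cite{Cutkosky}. The first negative answers are due to Goto, Nishida and Watanabe \cite{GNW}, and one of them is the starting point of the work of Castravet and Tevelev \cite{CT} on $\overline M_{0,n}$.

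By a \emph{negative curve} we mean an irreducible curve $C\subset X$, other than the exceptional curve $E$, with $C^2\le0$. It is \emph{strictly negative} if $C^2<0$, and its \emph{multiplicity} is $m=C\cdot E$. The surface $X$ is a MDS exactly when it has a negative curve $C$ and a second curve that misses $C$ \cite{Cutkosky,GGK1}. For $m=1$ the existence of the second curve was studied in \cite{GK,KN}, and Inagawa and Kurano \cite{IK} found a numerical criterion for it. For $m>1$ the known results treat particular curves. Kurano and Nishida \cite{KN} gave examples with $m=2$. Gonz\'alez Anaya, Gonz\'alez and Karu \cite{GGK2} classified certain triangles attached to two sequences of negative curves, and extended this to larger families in \cite{GGK3,GGK4}. Kurano \cite{Kurano5} recently settled the triple $(5,103,169)$, where $m=7$.

The general problem is posed in \cite{GGK4}: fix a negative curve, let the triangle vary, and describe the locus where $X$ is a MDS. There is no evident reason for this locus to be tame. Nearby triangles define surfaces with unrelated singularities, and these surfaces do not form an algebraic family. Moreover, \cite{GGK4} exhibits an interval of MDS in which every rational point needs a different second curve. We show that the locus is tame nevertheless, for all negative curves at once.

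The \emph{shape} of a triangle is the triple $(n_1,n_2,n_3)$ of its inner unit normals, in counterclockwise order. Shapes form an open subset $\cT$ of $(S^1)^3$. A \emph{box} is a subset of $\cT$ given by conditions $n_i\in I_i$, where each $I_i$ is a rational direction or an open arc between two rational directions.

Let $\xi$ be an irreducible Laurent polynomial with Newton polygon $P$, vanishing to order $m\geq 1$ at $t_0$. Each shape is represented by a unique triangle $\Delta\supseteq P$ whose three sides all meet $P$, and we identify the shape with this triangle. When $\Delta$ is rational, $\xi$ defines a curve $C\subset X$ with $C^2=-\delta(\Delta)$, where
\[ \delta(\Delta)=m^2-2\Area(\Delta). \]
Following \cite{GGK4}, we call
\[ \cD(\xi)=\{\Delta\in\cT \mid \delta(\Delta)\ge0\} \]
the \emph{diamond} of $\xi$. We write $\cD^\circ(\xi)$ for its open subset where $\delta>0$.

Here is the main result.

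\begin{theorem}\label{main}
Let $\xi$ be any irreducible Laurent polynomial vanishing at $t_0$.
\begin{enumerate}
\item Suppose that a sequence of rational triangles in $\cD(\xi)$ converges to a rational triangle $\Delta$. If every term of the sequence gives a MDS, then so does $\Delta$.
\item Every compact set $\cR\subset\cD^\circ(\xi)$ is covered by finitely many disjoint boxes with the following property. For each box there is a system of homogeneous linear equations over $\QQ$ in seven unknowns, such that a rational triangle of $\cR$ in that box gives a MDS if and only if its area and the six coordinates of its vertices solve the system.
\end{enumerate}
\end{theorem}

The boxes are explicit, and the system describes the kernel of a homomorphism to the Picard group of a thickening of $C$.

By part (1), failure of finite generation survives every small perturbation of the triangle within the diamond. This turns single examples into large families. Below, densities of sets of triples are taken among the triples $(a,b,c)\in[1,B]^3$ with $\gcd(a,b,c)=1$, as $B\to\infty$.

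\begin{corollary}\label{cor-open}
Assume that $X$ contains a strictly negative curve, defined by $\xi$, and that $X$ is not a MDS.
\begin{enumerate}[(a)]
\item No rational triangle whose shape is close enough to that of $\Delta$ gives a MDS.
\item For a set of triples of positive lower density, $\Bl_{t_0}\PP(a,b,c)$ is not a MDS and has a strictly negative curve defined by $\xi$ in suitable coordinates on $T$.
\item If $X_\Delta=\PP(a,b,c)$, then $\Bl_{t_0}\PP(a,b',c')$ is not a MDS whenever $b'\equiv b$ and $c'\equiv c$ modulo $a$ and $b'/c'$ is close enough to $b/c$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor-density}
For every $m_0$, the set of triples such that $\Bl_{t_0}\PP(a,b,c)$ is a MDS with a negative curve of multiplicity at most $m_0$ has a natural density.
\end{corollary}

\begin{example}
\begin{enumerate}
\item In the first family of \cite[Theorem 1.2]{GGK2}, two sides of the triangle pivot about a lattice point, with parameters $\alpha,\beta\ge0$. The non-MDS locus found there is
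\[ \Big\{\alpha>0,\ \beta>\tfrac1{m+2}\Big\}\cup\Big\{\beta>0,\ \alpha>\tfrac1{m+2}\Big\}. \]
It is open, and each of its walls fixes the slope of one side. This is an instance of the pattern in Theorem~\ref{main}.
\item The blowup of $\PP(5,103,169)$ has a strictly negative curve and is not a MDS \cite{Kurano5}. By Corollary~\ref{cor-open}, the blowup of $\PP(5,b,c)$ fails to be a MDS for a positive proportion of all pairs $(b,c)$. No further computation is needed.
\item Theorem~\ref{main}(1) is false in characteristic $p\ge5$. There every rational triangle in $\cD^\circ(\xi)$ gives a MDS \cite{Artin,Cutkosky}, while Kurano \cite{KuranoP} found a non-MDS with $m=1$ and $\delta=0$.
\end{enumerate}
\end{example}

The proof studies line bundles on the thickenings of $C$. Using their Picard groups to decide whether a curve can be contracted is a classical idea, see Artin \cite{Artin}, Cutkosky and Srinivas \cite{CS}, and Schr\"oer \cite{Schroer}. To pass from a thickening back to $X$ we use the toric vanishing theorem of \cite{GGK2}, where it serves to extend the method of Kurano and Nishida. The new step is a comparison of the Picard groups for different triangles. They are controlled by the lattice points in the interior of a multiple of $\Delta$, and these points stay in the interior when $\Delta$ moves a little.

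The theorem falls short of a list of all MDS triples in two respects. We do not write out the linear systems for individual curves. We also do not determine which $X$ contain a negative curve. Some do not \cite{GGK5}, and the case of $\PP(9,10,13)$ raised by Kurano and Matsuoka \cite{KM} is not settled here. For the same reason we cannot remove the bound $m_0$ from Corollary~\ref{cor-density}.


\section{Negative curves and their thickenings}

We fix $\xi$, $P$ and $m$ as in the introduction, and begin with two elementary properties of diamonds.

\begin{lemma}\label{lem-diamonds}
The set $\cD(\xi)$ is closed in $\cT$, and $\cD(\xi)\smallsetminus\cD^\circ(\xi)$ has measure zero. A compact subset of $\cT$ meets only finitely many distinct diamonds with $m\le m_0$.
\end{lemma}

\begin{proof}
Suppose that the side of $\Delta$ with normal $n_i$ passes through the vertex $p_i$ of $P$. With indices modulo $3$,
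\[ 2\Area(\Delta)=\frac{\big(\sum_i\det(n_{i+1},n_{i+2})\langle p_i,n_i\rangle\big)^2}{\prod_i\det(n_i,n_{i+1})}. \]
Since $\langle p_i,n_i\rangle$ is the minimum of $n_i$ on $P$, the function $\delta$ is continuous. In terms of the slopes $z_i$ of the $n_i$, the right side is a square divided by $(z_2-z_1)(z_3-z_2)(z_1-z_3)$. Hence it is not the constant $m^2$. There are finitely many choices of the $p_i$, so the zero set of $\delta$ has measure zero.

Triangles of area at most $m_0^2/2$ whose shapes lie in a compact set have bounded diameter. Up to translation they contain only finitely many lattice polygons. The last claim follows because a diamond depends only on $m$ and on $P$ up to translation.
\end{proof}

To compare different triangles we need arbitrary complete fans $\Sigma$ in $\RR^2$. Let $X(\Sigma)$ be the blowup at $t_0$ of the toric surface of $\Sigma$. We identify a ray of $\Sigma$ with its primitive generator $n$, and denote the corresponding boundary divisor by $B_n$. For a nonzero Laurent polynomial $g$, let $\ord_n(g)$ be the minimum of $\langle u,n\rangle$ over the monomials $\chi^u$ of $g$. The curve $C\subset X(\Sigma)$ defined by $\xi$ satisfies
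\begin{equation}\label{eq-div}
\dv(\xi)=C+mE+\sum_n\ord_n(\xi)B_n .
\end{equation}

Let $e_1,\dots,e_s$ be the primitive inner normals to the edges of $P$. If $P$ is a segment, these are its two opposite normals.

\begin{lemma}\label{lem-orbits}
If $C$ meets the orbit $O(\sigma)$ of a nonzero cone $\sigma\in\Sigma$, then some $e_j$ lies in the relative interior of $\sigma$.
\end{lemma}

\begin{proof}
Otherwise the relative interior of $\sigma$ lies in the interior of the normal cone of $P$ at a vertex $p$. Then $\chi^{-p}\xi$ is regular on the affine chart of $\sigma$, and all its nonconstant monomials vanish on $O(\sigma)$. So it has no zero on $O(\sigma)$.
\end{proof}

For $l\ge1$, let $C_l(\Sigma)$, or simply $C_l$, be the subscheme of $X(\Sigma)$ defined by the divisorial ideal $\cO(-lC)$. In particular $C_1=C$. The local ring of $C_l$ at its generic point is
\[ A_l=k[x^{\pm1},y^{\pm1}]_{(\xi)}/(\xi^l), \]
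which is independent of $\Sigma$. By construction $\cO_{C_l}$ is a subsheaf of the constant sheaf $A_l$.

If $\Sigma'$ refines $\Sigma$, then the morphism $X(\Sigma')\to X(\Sigma)$ preserves orders of vanishing along $C$. It therefore induces a finite morphism
\begin{equation}\label{eq-refine}
C_l(\Sigma')\longrightarrow C_l(\Sigma),
\end{equation}
which is the identity on $A_l$.


\section{Line bundles and cohomology}

We now define line bundles on the schemes $C_l(\Sigma)$ from data that make sense for all fans simultaneously. Put
\[ \Lambda=(\ZZ^2)^s\oplus\ZZ . \]
Let $\Lambda(\Sigma)\subset\Lambda$ consist of the elements $\lambda=(u_1,\dots,u_s,\mu)$ such that $u_i=u_j$ whenever $e_i$ and $e_j$ lie in the relative interior of the same cone of $\Sigma$.

For $\lambda\in\Lambda(\Sigma)$, let $L_l(\lambda)$ be the invertible $\cO_{C_l}$-submodule of $A_l$ generated by
\begin{itemize}
\item $\chi^{u_j}$ at the points of $C\cap O(\sigma)$, when $e_j$ is in the relative interior of $\sigma$;
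\item the $\mu$-th power of a local equation of $E$ at the points of $C\cap E$;
\item $1$ at all other points.
\end{itemize}
These generators are units of $A_l$, and they differ from $1$ at only finitely many points, so $L_l(\lambda)$ is well defined. By Lemma~\ref{lem-orbits}, the first rule applies to every point of $C$ on the toric boundary. We obtain a homomorphism
\[ L_l:\Lambda(\Sigma)\longrightarrow\Pic C_l(\Sigma). \]
It commutes with restriction from $C_{l+1}$ to $C_l$. If $\Sigma'$ refines $\Sigma$, then $\Lambda(\Sigma)\subset\Lambda(\Sigma')$, and $L_l$ commutes with pullback along \eqref{eq-refine}.

We write $\Sigma_\Delta$ for the normal fan of a rational triangle $\Delta$, so that $X(\Sigma_\Delta)=X$. On this surface we put $H=-\sum_n\ord_n(\xi)B_n$. It is the pullback of the Weil divisor on $X_\Delta$ with polygon $\Delta$. Thus $H^2=2\Area(\Delta)$, and $C\sim H-mE$ by \eqref{eq-div}.

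\subsection{Three cohomological lemmas}

Let $V_l(\Sigma)$ be the vector space of Laurent polynomials $g$ that vanish to order at least $lm-1$ at $t_0$ and satisfy
\[ \ord_n(g)>l\ord_n(\xi)\quad\text{for every ray $n$ of $\Sigma$}. \]
For $\Sigma=\Sigma_\Delta$, these inequalities say that $g$ is supported in the interior of $l\Delta$.

\begin{lemma}\label{lem-h1}
For every complete fan $\Sigma$ we have $h^1(\cO_{C_l(\Sigma)})=\dim V_l(\Sigma)$.
\end{lemma}

\begin{proof}
The surface $X(\Sigma)$ is normal and projective, and its structure sheaf has no higher cohomology. The ideal sheaf sequence of $C_l$ and Serre duality give
\[ H^1(\cO_{C_l})\cong H^2(\cO(-lC))\cong H^0(\cO(K_{X(\Sigma)}+lC))^* . \]
The form $\Omega=\frac{dx}{x}\wedge\frac{dy}{y}$ has divisor $E-\sum_nB_n$. A rational $2$-form on $T$ whose only pole is along $C$, of order at most $l$, equals $g\xi^{-l}\Omega$ for a Laurent polynomial $g$. By \eqref{eq-div}, it is regular along $E$ and along every $B_n$ if and only if $g\in V_l(\Sigma)$.
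\end{proof}

\begin{lemma}\label{lem-stable}
Let $\Delta\in\cD^\circ(\xi)$ be rational and let $r\ge m/\delta(\Delta)$ be an integer. Then $\dim V_l(\Sigma_\Delta)=\dim V_r(\Sigma_\Delta)$ for all $l\ge r$.
\end{lemma}

\begin{proof}
Let $l>r$. A nonzero $g\in V_l(\Sigma_\Delta)$ defines the effective divisor
\[ \dv(g)+lH-(lm-1)E\sim lC+E . \]
Its intersection number with $C$ is $m-l\delta(\Delta)<0$, so $\xi$ divides $g$. Orders of vanishing are additive, hence multiplication by $\xi$ is an isomorphism from $V_{l-1}(\Sigma_\Delta)$ to $V_l(\Sigma_\Delta)$.
\end{proof}

\begin{lemma}\label{lem-pic}
\begin{enumerate}[(a)]
\item The kernel of $\Pic C_l\to\Pic C_1$ is torsion free.
\item Let $\phi:Z'\to Z$ be an inclusion $C_r(\Sigma)\subset C_l(\Sigma)$ or a morphism \eqref{eq-refine}. If $h^1(\cO_Z)=h^1(\cO_{Z'})$, then $\phi^*:\Pic Z\otimes\QQ\to\Pic Z'\otimes\QQ$ is injective.
\end{enumerate}
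\end{lemma}

\begin{proof}
(a) Let $I$ be the nilradical of $\cO_{C_l}$, and consider
\[ 1\to 1+I\to\cO_{C_l}^*\to\cO_C^*\to1 . \]
The global units of $C$ are constants, and they lift to $C_l$. So the kernel is $H^1(1+I)$. In characteristic zero the logarithm identifies the sheaves of groups $1+I$ and $I$. Hence the kernel is a $k$-vector space.

(b) The morphism $\phi$ is finite, and the cokernel of $\cO_Z\to\phi_*\cO_{Z'}$ has finite support. Since $Z$ has dimension one, $H^1(\cO_Z)\to H^1(\cO_{Z'})$ is surjective. By assumption it is then bijective.

We use the following facts about a proper scheme $Z$ of dimension one over $k$ \cite[Sections 8.2, 8.4 and 9.2]{BLR}. Its Picard functor is represented by a group scheme with Lie algebra $H^1(\cO_Z)$. The identity component $\Pic^0_Z$ is of finite type, and it consists of the line bundles of degree zero on every irreducible component.

A line bundle on $Z$ with trivial pullback has degree zero on $Z_{\mathrm{red}}$. It therefore lies in the kernel of $\Pic^0_Z\to\Pic^0_{Z'}$. This kernel is a group scheme of finite type with zero Lie algebra, so it is finite.
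\end{proof}


\section{The method of thickened curves}

In this section we express the MDS property by the condition that one vector lies in certain subspaces of $\Lambda_\QQ=\Lambda\otimes\QQ$. We then compare these subspaces for different triangles. Our starting point is the criterion of Cutkosky \cite{Cutkosky}, in the form of \cite[Lemma 2.1]{GGK1}, which allows $C^2=0$.

\begin{theorem}\label{thm-cutkosky}
If $X$ contains a negative curve $C$ and a nonzero effective divisor disjoint from $C$, then $X$ is a MDS. \qed
\end{theorem}

\subsection{The vector $d(\Delta)$ and the spaces $W_l$}

\begin{definition}
For a complete fan $\Sigma$ and $l\ge1$, let
\[ W_l(\Sigma)=\ker\big(L_l:\Lambda(\Sigma)_\QQ\to\Pic C_l(\Sigma)\otimes\QQ\big). \]
For a rational triangle $\Delta$, let
\[ d(\Delta)=\Big(u_1,\dots,u_s,\frac{2\Area(\Delta)}m\Big)\in\Lambda(\Sigma_\Delta)_\QQ , \]
where $u_j$ is a vertex of $\Delta$ at which $e_j$ attains its minimum on $\Delta$.
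\end{definition}

The subspaces $W_l(\Sigma)$ decrease as $l$ grows. When $e_j$ is normal to a side of $\Delta$, there are two choices for $u_j$. The next proposition holds for either choice.

\begin{proposition}\label{prop-criterion}
A rational triangle $\Delta\in\cD(\xi)$ gives a MDS if and only if $d(\Delta)\in W_l(\Sigma_\Delta)$ for all $l\geq 1$. If $\delta(\Delta)>0$, it suffices to check this for one integer $l\ge m/\delta(\Delta)$.
\end{proposition}

\begin{proof}
Choose an integer $q>0$ such that $q\Delta$ has integral vertices and $\mu=2q\Area(\Delta)/m$ is an integer divisible by $m$. The divisor
\[ D=qH-\mu E\equiv q\Big(C+\frac{\delta(\Delta)}mE\Big) \]
is Cartier. We have $D\cdot C=0$ and $D\cdot E=\mu>0$, so $D$ is nef. The sheaf $\cO(D)$ is generated by $\chi^{qu}$ along the boundary orbits in the chart of a vertex $u$ of $\Delta$. Along $E$ it is generated by the $\mu$-th power of a local equation. Therefore
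\[ \cO(D)|_{C_l}\cong L_l(q\,d(\Delta))\quad\text{for all }l. \]

Suppose that $X$ is a MDS. Then $D$ is semiample \cite{HuKeel}, so a multiple of $D$ has a section that does not vanish identically on $C$. As $D\cdot C=0$, this section has no zero on $C$, and it trivializes that multiple on every $C_l$. Hence $d(\Delta)\in W_l(\Sigma_\Delta)$ for all $l$.

Conversely, suppose that $\cO(D)|_{C_l}$ is torsion for all $l$. After replacing $q$ by a multiple, we may assume that $\cO(D)|_C$ is trivial. By Lemma~\ref{lem-pic}(a), $\cO(D)|_{C_l}$ is then trivial for every $l$. Take $l=\mu/m$ and consider
\[ 0\to\cO(D-lC)\to\cO(D)\to\cO(D)|_{C_l}\to0 . \]
Here $D-lC\sim(q-l)H$. The pullback to $X$ of any toric Weil divisor on $X_\Delta$ has vanishing $H^1$ \cite[Corollary 3.3(a)]{GGK2}. So a nowhere vanishing section on $C_l$ lifts to $X$. The divisor of the lift is disjoint from $C$, and it is nonzero because $D\cdot E>0$. By Theorem~\ref{thm-cutkosky}, $X$ is a MDS.

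Finally, let $\delta(\Delta)>0$ and $l\ge r\ge m/\delta(\Delta)$. Lemmas~\ref{lem-h1}, \ref{lem-stable} and \ref{lem-pic}(b) give $W_l(\Sigma_\Delta)=W_r(\Sigma_\Delta)$. This proves the last statement.
\end{proof}

\begin{remark}
The proof also tells us where to look for the second curve. If $q$ is as above and $\cO(D)|_C$ is trivial, then $X$ is a MDS if and only if some member of $|D|$ itself misses $C$. Tests of this kind appear in \cite{KN} for $m=1$ and in \cite[Proposition 4.6]{GGK2} for the two families studied there.
\end{remark}

The following comparison is the key to the main theorem. It does not assume that either fan refines the other.

\begin{proposition}\label{prop-compare}
Let $\Sigma$ and $\Sigma'$ be complete fans with $V_l(\Sigma)\subset V_l(\Sigma')$. Then
\[ W_l(\Sigma')\cap\Lambda(\Sigma)_\QQ\subset W_l(\Sigma). \]
\end{proposition}

\begin{proof}
Let $\Sigma''$ be the complete fan whose rays are those of $\Sigma$ together with those of $\Sigma'$. It refines both fans, and
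\[ V_l(\Sigma'')=V_l(\Sigma)\cap V_l(\Sigma')=V_l(\Sigma). \]
By Lemmas~\ref{lem-h1} and \ref{lem-pic}(b), the left arrow in
\[ \Pic C_l(\Sigma)\otimes\QQ\longrightarrow\Pic C_l(\Sigma'')\otimes\QQ\longleftarrow\Pic C_l(\Sigma')\otimes\QQ \]
is injective. A vector $\lambda\in W_l(\Sigma')\cap\Lambda(\Sigma)_\QQ$ defines a class $L_l(\lambda)$ in each of the three groups, and the arrows respect these classes. The class on the right is zero. Hence so is the class in the middle, and so is the class on the left.
\end{proof}


\section{Proof of the main theorem}

For a triangle $\Delta$ with normals $n_1,n_2,n_3$, let $v_i(\Delta)$ be the vertex where the sides with normals $n_i$ and $n_{i+1}$ meet. It depends continuously on the shape.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $\Delta_\nu\to\Delta$ be the sequence, and write $\Sigma_\nu$ and $\Sigma$ for the normal fans. The limit lies in $\cD(\xi)$ by Lemma~\ref{lem-diamonds}. After passing to a subsequence, we may assume that each $e_j$ attains its minimum on $\Delta_\nu$ at $v_{i(j)}(\Delta_\nu)$, with $i(j)$ independent of $\nu$. Then $e_j$ attains its minimum on $\Delta$ at $v_{i(j)}(\Delta)$. With these choices of vertices,
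\[ d(\Delta_\nu)\longrightarrow d(\Delta)\quad\text{in }\Lambda\otimes\RR . \]

Fix $l$. The following two statements hold for all large $\nu$.
\begin{itemize}
\item Each of the finitely many lattice points in the interior of $l\Delta$ lies in the interior of $l\Delta_\nu$. Thus $V_l(\Sigma)\subset V_l(\Sigma_\nu)$.
\item Any two of the $e_j$ in the interior of the same two-dimensional cone of $\Sigma$ lie in the interior of the same cone of $\Sigma_\nu$. Thus $d(\Delta_\nu)\in\Lambda(\Sigma)_\QQ$.
\end{itemize}
Proposition~\ref{prop-criterion} gives $d(\Delta_\nu)\in W_l(\Sigma_\nu)$. By Proposition~\ref{prop-compare}, $d(\Delta_\nu)$ therefore lies in the fixed subspace $W_l(\Sigma)$ for all large $\nu$. The linear equations of this subspace also hold for the limit, so $d(\Delta)\in W_l(\Sigma)$.

Since $l$ was arbitrary, $\Delta$ gives a MDS by Proposition~\ref{prop-criterion}.
\end{proof}

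\begin{proof}[Proof of Theorem~\ref{main}(2)]
By compactness there is an integer $r$ with $r\ge m/\delta(\Delta)$ for all $\Delta\in\cR$. The union of the triangles $r\Delta$, for $\Delta\in\cR$, is bounded. Let $S$ be the finite set of lattice points in it. Mark the following rational directions on $S^1$:
\begin{itemize}
\item the directions of $\pm e_1,\dots,\pm e_s$;
\item both directions orthogonal to $w-rp$, for each $w\in S$ and each vertex $p$ of $P$ with $w\ne rp$.
\end{itemize}
They divide $S^1$ into points and open arcs, and hence divide $\cT$ into finitely many disjoint boxes. Fix one box, and let $\Delta$ range over the rational triangles of $\cR$ in it.

A point $w\in S$ is in the interior of $r\Delta$ if and only if, for each $i$, some vertex $p$ of $P$ satisfies $\langle w-rp,n_i\rangle>0$. The signs of these numbers are constant on the box. So $V_r(\Sigma_\Delta)$ does not depend on $\Delta$.

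The signs of the numbers $\det(n_i,e_j)$ are also constant on the box, and they determine which cone of $\Sigma_\Delta$ has $e_j$ in its relative interior. So $\Lambda(\Sigma_\Delta)$ does not depend on $\Delta$ either, and we may take
\begin{equation}\label{eq-d}
d(\Delta)=\Big(v_{i(1)}(\Delta),\dots,v_{i(s)}(\Delta),\frac{2\Area(\Delta)}m\Big)
\end{equation}
with fixed indices $i(j)$.

Apply Proposition~\ref{prop-compare} in both directions to any two of these triangles. It shows that $W=W_r(\Sigma_\Delta)$ is the same subspace of $\Lambda_\QQ$ for all of them. By Proposition~\ref{prop-criterion}, $\Delta$ gives a MDS if and only if $d(\Delta)\in W$. Substituting \eqref{eq-d} into the equations of $W$ yields the required system.
\end{proof}

It remains to deduce the corollaries. For $\gcd(a,b,c)=1$, the plane $\PP(a,b,c)$ is the toric surface of the standard triangle $\Delta_0$, with vertices $(0,0),(1,0),(0,1)$, taken with respect to the lattice
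\[ \Gamma(a,b,c)=(abc)^{-1/2}\,\{(ai,bj)\mid i,j\in\ZZ,\ \ ai+bj\equiv0 \bmod c\}. \]
This lattice has covolume one. The map $g\mapsto g^{-1}\Delta_0$ is a diffeomorphism from $\SL_2(\RR)$ to $\cT$. It identifies the space of lattices $g\ZZ^2$ of covolume one with the quotient of $\cT$ by $\SL_2(\ZZ)$. Let $\eta$ be the invariant probability measure on this space.

We use the equidistribution theorem behind Marklof's limit law for Frobenius numbers \cite{Marklof}: as $(a,b,c)$ runs over the triples in $[1,B]^3$ with $\gcd(a,b,c)=1$ and $B\to\infty$, the lattices $\Gamma(a,b,c)$ become equidistributed with respect to $\eta$. In particular, the triples whose lattice lies in an open set $U$ have lower density at least $\eta(U)$.

\begin{proof}[Proof of Corollary~\ref{cor-open}]
The set $\cD^\circ(\xi)$ is a neighborhood of $\Delta$ in $\cT$. By Theorem~\ref{main}(1), it contains an open neighborhood of $\Delta$ in which no rational triangle gives a MDS. This proves (a). The image of that neighborhood in the space of lattices is open and has positive measure, which proves (b).

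For (c), describe $\PP(a,b,c)$ by the lattice of all $(j,h)\in\ZZ^2$ with $bj+ch\equiv0\bmod a$ and the triangle $j\ge0$, $h\ge0$, $bj+ch\le1$. Replacing $(b,c)$ by $(b',c')$ does not change the lattice, and the shape of the triangle depends continuously on $b'/c'$. Now apply (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-density}]
Call a rational shape \emph{good} if it gives a MDS with a negative curve of multiplicity at most $m_0$. Let $U\subset\cT$ be the largest open set in which every rational shape is good, and let $U'$ be the largest open set in which none is. These sets are $\SL_2(\ZZ)$-invariant. They are disjoint because rational shapes are dense.

We claim that almost every shape lies in $U\cup U'$. By Lemma~\ref{lem-diamonds}, the complement of the union of all diamonds with $m\le m_0$ is open, so it is contained in $U'$. By the same lemma, it now suffices to prove the claim in the interior of a compact set $\cR\subset\cD^\circ(\xi)$, where $\xi$ has multiplicity at most $m_0$.

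Cover $\cR$ by the boxes constructed above. Those that are not open have measure zero. On an open box each side of the triangle passes through a fixed vertex of $P$, so the vertices and the area are rational functions of the three slopes. If the linear system of the box holds identically, then the part of the box in the interior of $\cR$ lies in $U$. Otherwise the solutions form a relatively closed subset of measure zero, and the rest of that part lies in $U'$. This proves the claim.

Write $\eta(U)$ and $\eta(U')$ for the measures of the images in the space of lattices. The good triples have lower density at least $\eta(U)$, and the remaining triples have lower density at least $\eta(U')=1-\eta(U)$. Hence the good triples have density $\eta(U)$.
\end{proof}


\end{document}
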